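\documentclass[10pt]{article}
\usepackage[textwidth=14.5cm,textheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An Euler product for non-generic character stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
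\maketitle

\begin{abstract}
We give a short proof of Scognamiglio's formula for the E-series of the character stack of a punctured Riemann surface with arbitrary semisimple local monodromies.

Over a finite field, the generating series of the point counts is an Euler product indexed by Frobenius orbits of multiplicative characters. Each factor is a twist of the Cauchy function of Hausel, Letellier and Rodriguez-Villegas. The formula follows by taking the logarithm and using the orthogonality of the characters of a cyclic group.

The argument needs no types, no M\"obius function of a poset of tori and no multiplicative moment map. The generic case is a consequence of the proof and is not used in it.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $g,k\geq 0$ and $n\geq 1$, and semisimple conjugacy classes $\mathcal{C}=(\mathcal{C}_1,\dots,\mathcal{C}_k)$ of $\Gl_n(\C)$. Local systems on a Riemann surface of genus $g$ with $k$ punctures, with local monodromies in these classes, form the \emph{character stack} $\mathcal{M}_{\mathcal{C}}=[X_{\mathcal{C}}/\Gl_n(\C)]$, where
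\[
X_{\mathcal{C}}=\Bigl\{(A_1,B_1,\dots,A_g,B_g,X_1,\dots,X_k)\in \Gl_n(\C)^{2g}\times\prod_{i=1}^k\mathcal{C}_i \ \Bigm|\ \prod_{l=1}^g[A_l,B_l]\prod_{i=1}^kX_i=1\Bigr\}.
\]
The weight filtration on compactly supported cohomology defines its E-series
\[
E(\mathcal{M}_{\mathcal{C}},t)=\sum_{i,m}(-1)^i\dim \mathrm{Gr}^W_mH^i_c(\mathcal{M}_{\mathcal{C}})\,t^{m/2}.
\]
We call the variable $t$ because $q$ will always be the cardinality of a finite field.

\subsection{Review of earlier results}

Hausel and Rodriguez-Villegas \cite{HRV} computed this series, by counting points over finite fields, for one puncture with generic central monodromy and for surfaces without punctures. Hausel, Letellier and Rodriguez-Villegas \cite[Theorem 1.2.3]{HLRV} treated every generic $\mathcal{C}$. Their answer is a specialization of a rational function $\mathbb{H}_{\bm\mu}(z,w)$ built from Macdonald polynomials. Letellier \cite{Let} extended it to closures of generic classes of any Jordan type. He also dealt with one non-generic family, the closures of regular unipotent classes.

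Scognamiglio \cite{Sco} found and proved the formula for an arbitrary semisimple $\mathcal{C}$. It has since been used by Shu \cite{Shu} to prove that tame character varieties are irreducible.

The proof in \cite{Sco}, which is the only one we are aware of, has four parts. First, $\mathcal{M}_{\mathcal{C}}$ is identified with a multiplicative quiver stack. Second, a plethystic identity for ``Log compatible'' families is established through the M\"obius function of a poset of subtori. Third, the multiplicative moment map is shown to give such a family, by Deligne--Lusztig induction and an induction on the quiver. Finally, the terms of the resulting exponential are identified by means of the generic case.

\subsection{Overview of the paper}

We apply the Frobenius formula to $\Gl_n(\F_q)$ itself, as in \cite{HRV,HLRV}, but we do not sort the irreducible characters by type. We fix the eigenvalues and sum over all ranks and all multiplicities at once.

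An irreducible character is a choice of one partition for each Frobenius orbit $\theta$ of characters of the groups $\F_{q^N}^*$. The generating polynomial of its values on diagonal matrices is a product over $\theta$ (Proposition \ref{values}). So the generating series of the point counts is also a product over $\theta$. In its logarithm, the eigenvalues appear only through sums
\[
\sum_{\xi:\F_{q^N}^*\to\C^*}\xi(c),
\]
where $c$ is a monomial in the eigenvalues. Such a sum is $q^N-1$ if $c=1$ and is $0$ otherwise. This gives the formula.

The closest earlier arguments are the computations without punctures in \cite[\S 3.8]{HRV} and with regular unipotent monodromies in \cite[\S 6]{Let}. There all eigenvalues are $1$, so the contribution of $\theta$ depends only on its size, and the product is evaluated by the identity recorded in \cite[Lemma 22]{Moz}. What we add is that the product survives for arbitrary eigenvalues if each factor is twisted by $\theta$, and that summing the twists selects exactly the terms of Scognamiglio's formula. The specialized Schur functions that we use already appear in \cite{HLRV}.

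Besides standard identities for symmetric functions, we quote three classical results: the Frobenius formula, Green's description of the characters of $\Gl_n(\F_q)$, and Katz's theorem on polynomial count varieties. The proof in \cite{Sco} relies on versions of all three.

Sections \ref{prelim} and \ref{characters} recall this background and derive Proposition \ref{values}. The count is in \S\ref{count} and the passage to $\C$ is in \S\ref{complex}.

\subsection{Main result}\label{mainsection}

Let $a_{i,0},\dots,a_{i,s_i}$ be the distinct eigenvalues of $\mathcal{C}_i$. We state the result in the quiver notation of \cite{Sco}, which for us is only a way to index multiplicities.

The star-shaped quiver $Q$ has vertex set $I=\{0\}\cup\{[i,j]\mid 1\leq i\leq k,\ 1\leq j\leq s_i\}$. We put $[i,0]=0$. There are $g$ loops at $0$ and an arrow $[i,j]\to[i,j-1]$ for each $j\geq1$. Its Euler form satisfies
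\[
(\beta,\beta)=(1-g)\beta_0^2+\sum_{i}\sum_{j\geq1}\beta_{[i,j]}\bigl(\beta_{[i,j]}-\beta_{[i,j-1]}\bigr).
\]
For $\beta\in\N^I$ and $0\le j\le s_i$, put $m_{i,j}(\beta)=\beta_{[i,j]}-\beta_{[i,j+1]}$, with $\beta_{[i,s_i+1]}=0$. Let $(\N^I)^*$ be the set of $\beta$ for which all the $m_{i,j}(\beta)$ are non-negative. For such a $\beta$, these numbers give $k$ partitions of $\beta_0$. We write $\mathbb{H}_\beta(z,w)$ for the function attached to them in \cite{HLRV}; its definition is recalled in \S\ref{cauchysection}.

Let $\alpha\in(\N^I)^*$ be the vector such that $\alpha_0=n$ and $m_{i,j}(\alpha)$ is the multiplicity of $a_{i,j}$ in $\mathcal{C}_i$. Put
\begin{equation}\label{gamma}
\gamma_0=\prod_{i=1}^k a_{i,0}^{-1},\qquad \gamma_{[i,j]}=\frac{a_{i,j-1}}{a_{i,j}}\quad(j\geq1),\qquad \gamma^\beta=\prod_{v\in I}\gamma_v^{\beta_v},
\end{equation}
and, with the componentwise order on $\N^I$,
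\[
\mathcal{H}^*_{\gamma,\alpha}=\{\beta\in(\N^I)^*\mid 0\neq\beta\leq\alpha,\ \gamma^\beta=1\}.
\]

\begin{theorem}[Scognamiglio {\cite[Theorem 1.3.3]{Sco}}]\label{main}
Every $k$-tuple $\mathcal{C}$ of semisimple conjugacy classes satisfies
\begin{equation}\label{maineq}
\frac{E(\mathcal{M}_{\mathcal{C}},t)}{t^{-(\alpha,\alpha)}}=\Coeff_{\alpha}\Exp\Biggl(\sum_{\beta\in\mathcal{H}^*_{\gamma,\alpha}}\frac{t\,\mathbb{H}_\beta\bigl(\sqrt t,\frac1{\sqrt t}\bigr)}{t-1}\,y^\beta\Biggr).
\end{equation}
\end{theorem}

Here $\Exp$ is the plethystic exponential and $\Coeff_\alpha$ is the coefficient of $y^\alpha$.

\subsection{Final remark}

Our count does not require the $a_{i,j}$ to be distinct. It therefore also gives the version of \eqref{maineq} for multiplicative quiver stacks with arbitrary parameter \cite[\S 7.2.2]{Sco}. We explain this in \S\ref{quiver}, which is not needed for Theorem \ref{main}. We bypass, and do not reprove, the general identity for Log compatible families \cite[Theorem 4.1.2]{Sco}. We do not address the conjecture of \cite{Sco} on mixed Poincar\'e series.

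\section{Preliminaries and notations}\label{prelim}

\subsection{Dimension vectors}

Let $\beta\in(\N^I)^*$ and write $m_{i,j}=m_{i,j}(\beta)$. For each $i$ we have
\[
\sum_jm_{i,j}=\beta_0,\qquad \sum_jm_{i,j}^2=\beta_0^2+2\sum_{j\geq1}\beta_{[i,j]}\bigl(\beta_{[i,j]}-\beta_{[i,j-1]}\bigr).
\]
Hence
\begin{equation}\label{euler}
(\beta,\beta)=(1-g)\beta_0+(2-2g-k)\binom{\beta_0}{2}+\sum_{i,j}\binom{m_{i,j}}{2}.
\end{equation}

Take variables $T$ and $\x_i=(x_{i,0},\dots,x_{i,s_i})$, and set $y_0=T\prod_ix_{i,0}$ and $y_{[i,j]}=x_{i,j}/x_{i,j-1}$ for $j\geq1$. If $\gamma$ is defined by \eqref{gamma} from non-zero elements $a_{i,j}$ of any field, then
\begin{equation}\label{monomials}
y^\beta=T^{\beta_0}\prod_{i,j}x_{i,j}^{m_{i,j}},\qquad \gamma^\beta=\prod_{i,j}a_{i,j}^{-m_{i,j}}.
\end{equation}
Thus the $y^\beta$ with $\beta\in(\N^I)^*$ are exactly the monomials that have the same degree in $T$ and in each $\x_i$.

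\subsection{Plethystic operations}

Let $R\subset\Q(t)$ be the $\Q$-algebra generated by $t^{\pm1}$ and the $(t^r-1)^{-1}$ for $r\geq1$. Its elements can be evaluated at any prime power. For a series without constant term in $R[[y]]=R[[y_v]]_{v\in I}$, put
\[
\Exp\Bigl(\sum_\beta c_\beta(t)y^\beta\Bigr)=\exp\Bigl(\sum_{r\geq1}\frac1r\sum_\beta c_\beta(t^r)y^{r\beta}\Bigr).
\]
This is a bijection onto the series in $R[[y]]$ with constant term $1$, and $\Log$ denotes its inverse. Over $\Q(z,w)$ the definition is the same, with $c_\beta(z^r,w^r)$ in place of $c_\beta(t^r)$.

\subsection{Schur functions and the Cauchy function}\label{cauchysection}

We use the notation $p_r,e_m,h_\mu,s_\lambda$ of \cite{Mac} for symmetric functions. Let $\mathcal{P}$ be the set of partitions and let $\lambda'$ be the conjugate of $\lambda$. A box $c\in\lambda$ has arm length $a(c)$, leg length $l(c)$ and hook length $h(c)=a(c)+l(c)+1$. Put $n(\lambda)=\sum_cl(c)$.

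For a finite list of variables $\x$, let $S_\lambda(\x;t)\in R[\x]$ be the image of $s_\lambda$ under $p_r\mapsto p_r(\x)/(t^r-1)$. It is homogeneous of degree $|\lambda|$. Let $D_\lambda(t)=S_\lambda(1;t)$ be its value on a single variable equal to $1$. The Cauchy identity \cite[I.4]{Mac} gives, for any alphabet $Y$,
\begin{equation}\label{cauchy}
\exp\Bigl(\sum_{r\geq1}\frac{p_r(Y)\,p_r(\x)}{r\,(t^r-1)}\Bigr)=\sum_{\lambda\in\mathcal{P}}s_\lambda(Y)S_\lambda(\x;t).
\end{equation}

We also have
\begin{equation}\label{special}
D_{\lambda'}(t)=\frac{t^{n(\lambda)}}{\prod_{c\in\lambda}(t^{h(c)}-1)},\qquad \widetilde H_\lambda(\x;t,t^{-1})=\frac{S_{\lambda'}(\x;t)}{D_{\lambda'}(t)},
\end{equation}
where $\widetilde H_\lambda$ is the modified Macdonald polynomial. Indeed, in plethystic notation $S_{\lambda'}(\x;t)=(-1)^{|\lambda|}s_\lambda[\x/(1-t)]$, so the first identity is the hook formula \cite[I.3, Example 2]{Mac}. The second follows from the definition $\widetilde H_\lambda(\x;u,v)=v^{n(\lambda)}J_\lambda[\x/(1-v^{-1});u,v^{-1}]$ and from $J_\lambda(\x;t,t)=\prod_c(1-t^{h(c)})\,s_\lambda(\x)$ \cite[VI.8]{Mac}.

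In particular $D_\lambda(t)$ is a unit of $R$, and we can define
\begin{equation}\label{defW}
W=\sum_{\lambda\in\mathcal{P}}t^{(1-g)|\lambda|}D_\lambda(t)^{2-2g-k}\,T^{|\lambda|}\prod_{i=1}^kS_\lambda(\x_i;t)\ \in R[[y]].
\end{equation}
Write
\[
\Log W=\sum_{0\ne\beta\in(\N^I)^*}V_\beta(t)\,y^\beta,\qquad V_\beta(t)\in R.
\]

The Cauchy function of \cite[\S 1.1]{HLRV} is
\[
\Omega(z,w)=\sum_{\lambda\in\mathcal{P}}\ \prod_{c\in\lambda}\frac{(z^{2a(c)+1}-w^{2l(c)+1})^{2g}}{(z^{2a(c)+2}-w^{2l(c)})(z^{2a(c)}-w^{2l(c)+2})}\ T^{|\lambda|}\prod_{i=1}^k\widetilde H_\lambda(\x_i;z^2,w^2).
\]
There the alphabets $\x_i$ are infinite, and $\mathbb{H}_{\bm\mu}$ is obtained by pairing $(z^2-1)(1-w^2)\Log\Omega$ with $\prod_ih_{\mu^i}(\x_i)$. Pairing with $h_\mu$ extracts the coefficient of a monomial with exponents $\mu$. So we may keep our finite alphabets, and the definition reads
\[
\mathbb{H}_\beta(z,w)=(z^2-1)(1-w^2)\Coeff_\beta\Log\Omega(z,w).
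\]

\begin{lemma}\label{VH}
For every non-zero $\beta\in(\N^I)^*$,
\[
(t-1)V_\beta(t)=\frac{t\,\mathbb{H}_\beta\bigl(\sqrt t,\frac1{\sqrt t}\bigr)}{t-1}.
\]
\end{lemma}

\begin{proof}
Put $z=\sqrt t$ and $w=1/\sqrt t$. The factor of a box $c$ in $\Omega$ becomes $\bigl(t^{-2l(c)-1}(t^{h(c)}-1)^2\bigr)^{g-1}$. By \eqref{special}, the product of these factors is $t^{(1-g)|\lambda|}D_{\lambda'}(t)^{2-2g}$, and the term of $\Omega$ indexed by $\lambda$ becomes the term of $W$ indexed by $\lambda'$. Hence $\Omega$ specializes to $W$. The specialization commutes with raising all variables to the $r$-th power, and therefore with $\Log$. Finally, $(z^2-1)(1-w^2)$ becomes $(t-1)^2/t$.
\end{proof}

\section{Characters of finite general linear groups}\label{characters}

\subsection{The Frobenius formula}

Let $G$ be a finite group. For a class function $f$ and an irreducible complex character $\chi$, let $\langle f,\chi\rangle$ be the coefficient of $\chi$ in $f$. For class functions $f_1,\dots,f_k$, the Frobenius formula (see \cite[\S 3]{HLRV}) states that
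\begin{equation}\label{frobenius}
\frac1{|G|}\sum_{\prod_l[A_l,B_l]\prod_iX_i=1}\ \prod_{i=1}^kf_i(X_i)=\sum_{\chi}\Bigl(\frac{\chi(1)}{|G|}\Bigr)^{2-2g-k}\prod_{i=1}^k\langle f_i,\chi\rangle .
\end{equation}
The first sum is over the solutions in $G^{2g+k}$ and the second is over the irreducible characters.

\subsection{Orbits of multiplicative characters}\label{orbits}

Fix a finite field $\F_q$, and let $L_N$ be the group of complex characters of $\F_{q^N}^*$. For $d\mid N$, composition with the norm identifies $L_d$ with $\{\xi\in L_N\mid\xi^{q^d}=\xi\}$. Let $\Theta$ be the disjoint union, over $d\geq1$, of the sets of orbits of size exactly $d$ of $\xi\mapsto\xi^q$ on $L_d$. Write $d_\theta$ for the size of $\theta\in\Theta$. Then $L_N$ is the disjoint union of the orbits $\theta$ with $d_\theta\mid N$.

All members of $\theta\subset L_{d_\theta}$ have the same restriction to $\F_q^*$, which we denote by $a\mapsto\theta(a)$. Viewed in $L_{rd_\theta}$, they take the value $\theta(a)^r$ at $a\in\F_q^*$, because the relevant norm of $a$ is $a^r$. Summing the characters of $\F_{q^N}^*$ at $a$ therefore gives
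\begin{equation}\label{orth}
\sum_{(\theta,r):\ rd_\theta=N}d_\theta\,\theta(a)^r=\begin{cases}q^N-1&\text{if }a=1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Green's theorem}

Put $G_n=\Gl_n(\F_q)$. The class functions on all the $G_n$, $n\geq0$, form a graded algebra under parabolic induction:
\[
(f\circ f')(X)=\sum_Ff(X|_{\F_q^n/F})\,f'(X|_F),
\]
where $F$ runs over the $X$-stable subspaces of the appropriate dimension.

For each Frobenius orbit $o\subset\overline{\F}_q^*$ take an infinite alphabet $U_o$. Let $\Lambda$ be the polynomial $\C$-algebra on the power sums $p_r(U_o)$, where $p_r(U_o)$ has degree $r|o|$. Write $o(u)$ for the orbit of $u$, and $U_a=U_{\{a\}}$ for $a\in\F_q^*$. For $\theta\in\Theta$ and $r\geq1$, put $N=rd_\theta$, choose $\xi\in\theta\subset L_N$, and define
\begin{equation}\label{fourier}
p_r(Y_\theta)=(-1)^{N-1}\sum_{u\in\F_{q^N}^*}\xi(u)\,p_{N/|o(u)|}(U_{o(u)})\ \in\Lambda.
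\end{equation}
This does not depend on $\xi$. As $s_\lambda$ is a polynomial in the power sums, we obtain elements $s_\lambda(Y_\theta)\in\Lambda$.

The following is Green's theorem \cite{Green}, in the form given by Macdonald \cite[IV, (4.1) and (6.8)]{Mac}.

\begin{theorem}\label{green}
There is an isomorphism of graded algebras $\ch$, from the algebra of class functions to $\Lambda$, with the following properties.
\begin{enumerate}
\item It sends the characteristic function of the scalar matrix $aI_m$ to $q^{-\binom m2}e_m(U_a)$.
\item The irreducible characters $\chi^{\bm\lambda}$ of $G_n$ are indexed by the maps $\bm\lambda:\Theta\to\mathcal{P}$ such that $\sum_\theta d_\theta|\bm\lambda(\theta)|=n$, and $\ch(\chi^{\bm\lambda})=\prod_\theta s_{\bm\lambda(\theta)}(Y_\theta)$.
\end{enumerate}
\end{theorem}

\subsection{Values on diagonal matrices}

Let $\mathbf a=(a_0,\dots,a_s)\in(\F_q^*)^{s+1}$, and let $\mathbf m=(m_0,\dots,m_s)\in\N^{s+1}$ have sum $|\mathbf m|=n$. Let $f_{\mathbf a,\mathbf m}$ be the $\circ$-product of the characteristic functions of $a_0I_{m_0},\dots,a_sI_{m_s}$. Thus $f_{\mathbf a,\mathbf m}(X)$ is the number of flags $\F_q^n=F_0\supseteq\dots\supseteq F_{s+1}=0$ with
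\begin{equation}\label{flags}
\dim F_j/F_{j+1}=m_j,\qquad (X-a_j)F_j\subseteq F_{j+1}.
\end{equation}
If the $a_j$ are distinct, \eqref{flags} forces $X$ to be diagonalizable and $F_j$ to be the sum of its eigenspaces for $a_j,\dots,a_s$. In that case $f_{\mathbf a,\mathbf m}$ is the characteristic function of the semisimple class with eigenvalues $a_j$ and multiplicities $m_j$.

For variables $\x=(x_0,\dots,x_s)$, put $\x^\theta=\bigl(\theta(a_j)^{-1}x_j^{d_\theta}\bigr)_{0\le j\le s}$.

\begin{prop}\label{values}
For every irreducible character $\chi^{\bm\lambda}$ of $G_n$,
\begin{equation}\label{valueseq}
\sum_{|\mathbf m|=n}q^{\sum_j\binom{m_j}2}\langle f_{\mathbf a,\mathbf m},\chi^{\bm\lambda}\rangle\,\x^{\mathbf m}=\prod_{\theta\in\Theta}S_{\bm\lambda(\theta)}(\x^\theta;q^{d_\theta}).
\end{equation}
In particular,
\begin{equation}\label{degree}
q^{\binom n2}\frac{\chi^{\bm\lambda}(1)}{|G_n|}=\prod_{\theta\in\Theta}D_{\bm\lambda(\theta)}(q^{d_\theta}).
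\end{equation}
\end{prop}

\begin{proof}
Fourier inversion of \eqref{fourier} on the group $\F_{q^N}^*$ gives, at $a\in\F_q^*$,
\[
(-1)^{N-1}p_N(U_a)=\frac1{q^N-1}\sum_{(\theta,r):\ rd_\theta=N}d_\theta\,\theta(a)^{-r}p_r(Y_\theta).
\]
Use in turn Theorem \ref{green}(1), Newton's identity, this formula and \eqref{cauchy}:
\begin{align*}
\sum_{\mathbf m\in\N^{s+1}}q^{\sum_j\binom{m_j}2}\ch(f_{\mathbf a,\mathbf m})\,\x^{\mathbf m}
&=\prod_j\sum_{m\geq0}e_m(U_{a_j})x_j^m\\
&=\exp\Bigl(\sum_j\sum_{N\geq1}\frac{(-1)^{N-1}}{N}p_N(U_{a_j})x_j^N\Bigr)\\
&=\prod_\theta\exp\Bigl(\sum_{r\geq1}\frac{p_r(Y_\theta)\,p_r(\x^\theta)}{r\,(q^{rd_\theta}-1)}\Bigr)\\
&=\prod_\theta\sum_{\lambda\in\mathcal{P}}s_\lambda(Y_\theta)S_\lambda(\x^\theta;q^{d_\theta}).
\end{align*}
The products converge in $\Lambda[[\x]]$, since there are finitely many $\theta$ of each size. By Theorem \ref{green}(2), comparing the coefficients of $\ch(\chi^{\bm\lambda})$ gives \eqref{valueseq}. The case $s=0$, $a_0=1$ is \eqref{degree}.
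\end{proof}

\section{E-series of character stacks}

\subsection{Counting points over finite fields}\label{count}

For $i=1,\dots,k$, fix $\mathbf a_i=(a_{i,0},\dots,a_{i,s_i})$ with entries in $\F_q^*$, and define $\gamma\in(\F_q^*)^I$ by \eqref{gamma}. For $\beta\in(\N^I)^*$ put $\mathbf m_i=(m_{i,j}(\beta))_j$ and
\[
M_\beta=\frac1{|G_{\beta_0}|}\sum_{\prod_l[A_l,B_l]\prod_iX_i=1}\ \prod_{i=1}^kf_{\mathbf a_i,\mathbf m_i}(X_i),
\]
where the sum is over the solutions in $G_{\beta_0}^{2g+k}$. If each $\mathbf a_i$ has distinct entries, $M_\beta$ is the number of $\F_q$-points of the character stack with these eigenvalues and multiplicities.

\begin{theorem}\label{finite}
In $\C[[y]]$ we have
\[
\sum_{\beta\in(\N^I)^*}q^{(\beta,\beta)}M_\beta\,y^\beta=\Exp\Biggl(\sum_{\substack{0\neq\beta\in(\N^I)^*\\ \gamma^\beta=1}}(t-1)V_\beta(t)\,y^\beta\Biggr)\Bigg|_{t=q}.
\]
\end{theorem}

\begin{proof}
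Call the left-hand side $Z$.

\medskip
\textit{Step I: $Z$ is an Euler product.} For $\theta\in\Theta$, define a continuous ring homomorphism
\[
\tau_\theta:R[[y]]\to\C[[y]],\qquad c(t)\,y^\beta\mapsto c(q^{d_\theta})\,\theta(\gamma^\beta)\,y^{d_\theta\beta}.
\]
By \eqref{monomials}, this is the substitution $t\mapsto q^{d_\theta}$, $T\mapsto T^{d_\theta}$, $\x_i\mapsto\x_i^\theta$, where $\x_i^\theta$ is formed using $\mathbf a_i$.

If $\beta_0=n$, then \eqref{frobenius} and \eqref{euler} give
\[
q^{(\beta,\beta)}M_\beta=\sum_{\chi}q^{(1-g)n}\Bigl(q^{\binom n2}\frac{\chi(1)}{|G_n|}\Bigr)^{2-2g-k}\prod_{i=1}^kq^{\sum_j\binom{m_{i,j}}2}\langle f_{\mathbf a_i,\mathbf m_i},\chi\rangle,
\]
where $\chi$ runs over the irreducible characters of $G_n$. Multiply by $y^\beta=T^n\prod_i\x_i^{\mathbf m_i}$ and sum over $\beta$. For fixed $n$, the $\mathbf m_i$ range independently over the tuples with sum $n$. So we can apply \eqref{valueseq} at each puncture, and \eqref{degree} to the degree. Since $n=\sum_\theta d_\theta|\bm\lambda(\theta)|$ for $\chi=\chi^{\bm\lambda}$, we get
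\[
Z=\sum_{\bm\lambda}\prod_\theta\Bigl[(q^{1-g}T)^{d_\theta|\bm\lambda(\theta)|}\,D_{\bm\lambda(\theta)}(q^{d_\theta})^{2-2g-k}\prod_{i=1}^kS_{\bm\lambda(\theta)}(\x_i^\theta;q^{d_\theta})\Bigr].
\]
Here $\bm\lambda$ runs over all finitely supported maps $\Theta\to\mathcal{P}$. The bracket is the image under $\tau_\theta$ of the term of \eqref{defW} indexed by $\bm\lambda(\theta)$. Hence
\begin{equation}\label{product}
Z=\prod_{\theta\in\Theta}\tau_\theta(W).
\end{equation}

\medskip
\textit{Step II: taking the logarithm.} By definition, $\log W=\sum_{r\geq1}\frac1r\sum_\beta V_\beta(t^r)y^{r\beta}$. Apply $\tau_\theta$, sum over $\theta$, and group the terms according to $N=rd_\theta$. Using \eqref{product} and then \eqref{orth}, we find
\begin{align*}
\log Z&=\sum_{N\geq1}\frac1N\sum_\beta V_\beta(q^N)\,y^{N\beta}\sum_{(\theta,r):\ rd_\theta=N}d_\theta\,\theta(\gamma^\beta)^r\\
&=\sum_{N\geq1}\frac1N\sum_{\beta:\ \gamma^\beta=1}(q^N-1)V_\beta(q^N)\,y^{N\beta}.
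\end{align*}
This is the logarithm of the right-hand side.
\end{proof}

\subsection{Proof of the main result}\label{complex}

We use the usual passage from point counts to E-series (compare \cite[\S 2.2]{LRV}).

\begin{theorem}\label{katz}
Let $\mathcal{O}\subset\C$ be a finitely generated ring and $\mathcal{X}$ a quasi-affine $\mathcal{O}$-scheme of finite type. Let $G$ be a product of general linear groups acting on the complex variety $X$ underlying $\mathcal{X}_\C$. Suppose that $P\in R$ satisfies
\[
\frac{\#\mathcal{X}_\varphi(\F_q)}{\#G(\F_q)}=P(q)
\]
for every finite field $\F_q$ and every homomorphism $\varphi:\mathcal{O}\to\F_q$. Then $E([X/G],t)=P(t)$.
\end{theorem}

For trivial $G$ and polynomial $P$ this is Katz's theorem \cite[Appendix, Theorem 6.1.2]{HRV}. In general, $\#G(\F_q)=E(G,q)$, so the rational function $P(t)E(G,t)$ takes integer values at infinitely many integers. It is therefore a polynomial, and by Katz's theorem it equals $E(X,t)$. One concludes by the standard identity $E([X/G],t)=E(X,t)/E(G,t)$, which holds because $G$-torsors are Zariski locally trivial.

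\begin{proof}[Proof of Theorem \ref{main}]
We return to the notation of \S\ref{mainsection}. Let $\mathcal{O}\subset\C$ be generated by the $a_{i,j}^{\pm1}$, the $(a_{i,j}-a_{i,j'})^{-1}$ for $j\neq j'$, and the $(\gamma^\beta-1)^{-1}$ for the finitely many $\beta\leq\alpha$ with $\gamma^\beta\neq1$. Let $\mathcal{X}\subset\Gl_{n,\mathcal{O}}^{2g+k}$ be the closed subscheme defined by
\[
\prod_l[A_l,B_l]\prod_iX_i=1,\qquad\prod_j(X_i-a_{i,j})=0,\qquad\det(u-X_i)=\prod_j(u-a_{i,j})^{m_{i,j}(\alpha)},
\]
where $u$ is an indeterminate. The variety underlying $\mathcal{X}_\C$ is $X_{\mathcal{C}}$.

Let $\varphi:\mathcal{O}\to\F_q$ be a homomorphism. For each $i$ the $\varphi(a_{i,j})$ are distinct, so $\#\mathcal{X}_\varphi(\F_q)/|G_n|$ is the number $M_\alpha$ attached to these eigenvalues. For $\beta\leq\alpha$, we have $\varphi(\gamma^\beta)=1$ if and only if $\gamma^\beta=1$. Only the vectors $\beta\leq\alpha$ contribute to the coefficient of $y^\alpha$ in Theorem \ref{finite}. Hence $M_\alpha=P(q)$, where
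\[
P(t)=t^{-(\alpha,\alpha)}\Coeff_\alpha\Exp\Bigl(\sum_{\beta\in\mathcal{H}^*_{\gamma,\alpha}}(t-1)V_\beta(t)\,y^\beta\Bigr)\in R
\]
does not depend on $\varphi$. Theorem \ref{katz} gives $E(\mathcal{M}_{\mathcal{C}},t)=P(t)$. By Lemma \ref{VH}, this is \eqref{maineq}.
\end{proof}

\begin{remark}
By \eqref{monomials}, $\mathcal{C}$ is generic exactly when $\gamma^\alpha=1$ and $\alpha$ is not a sum of two or more elements of $\mathcal{H}^*_{\gamma,\alpha}$. Then only the term $\beta=\alpha$ contributes to \eqref{maineq}, and we recover the stack form of \cite[Theorem 1.2.3]{HLRV}.
\end{remark}

\begin{example}
Let $g=0$, $k=2$ and $\mathcal{C}=(\{aI_n\},\{bI_n\})$. Then $I=\{0\}$ and $(\alpha,\alpha)=n^2$, and the Cauchy identity gives $W=\Exp\bigl(ty/(t-1)^2\bigr)$. If $ab\neq1$, the right-hand side of \eqref{maineq} is $0$ and the stack is empty. If $ab=1$, it is the coefficient of $y^n$ in $\Exp\bigl(ty/(t-1)\bigr)$, namely $t^{n^2}/E(\Gl_n,t)$, and the stack is $B\Gl_n$.
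\end{example}

\subsection{Multiplicative quiver stacks}\label{quiver}

Now let $\alpha\in(\N^I)^*$ and $\gamma\in(\C^*)^I$ be arbitrary. Consider the representations $(u_b,v_b)$ of dimension $\alpha$ of the double of $Q$, where $u_b$ goes along the arrow $b$ of $Q$ and $v_b$ goes against it. Let $X^*_{\gamma,\alpha}$ be the variety of those for which every $u_b$ is injective, every $1+u_bv_b$ is invertible, and
\[
\prod_b(1+u_bv_b)(1+v_bu_b)^{-1}=\gamma\quad\text{in }\Gl_\alpha=\prod_{v\in I}\Gl_{\alpha_v}.
\]
In the product the loops come first, followed by the legs in order. The multiplicative quiver stack of \cite{Sco} is $\mathcal{M}^*_{\gamma,\alpha}=[X^*_{\gamma,\alpha}/\Gl_\alpha]$.

\begin{theorem}[{\cite[\S 7.2.2]{Sco}}]
Formula \eqref{maineq} holds with $\mathcal{M}^*_{\gamma,\alpha}$ in place of $\mathcal{M}_{\mathcal{C}}$.
\end{theorem}

\begin{proof}
Adding a leg of length zero changes neither $Q$ nor $W\in R[[y]]$, so we may assume $k\geq1$. Then $\gamma$ has the form \eqref{gamma} for some non-zero $a_{i,j}$, possibly with repetitions. The same is true over $\F_q$, and there we claim that
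\[
\#X^*_{\gamma,\alpha}(\F_q)/\#\Gl_\alpha(\F_q)=M_\alpha.
\]
This is the dictionary of \cite{CBS,CB,Yam,Sco}, which we need only on points.

For a loop, $(u,v)\mapsto(A,B)=(u,u^{-1}+v)$ is a bijection onto $G_{\alpha_0}^2$, and $(1+uv)(1+vu)^{-1}=[A,B]$.

For a leg, drop the index $i$. Write $E_0,\dots,E_s$ for its vector spaces, put $E_{s+1}=0$, and write $u_j:E_{j+1}\to E_j$ and $v_j:E_j\to E_{j+1}$ for its maps. Put $X^{(j)}=a_j(1+u_jv_j)$. The equation at the vertex $j\geq1$ is $X^{(j)}=a_{j-1}(1+v_{j-1}u_{j-1})$. Since $u_{j-1}$ is injective, it is equivalent to $u_{j-1}X^{(j)}=X^{(j-1)}u_{j-1}$.

The $u_j$ identify the $E_j$ with a flag $(F_j)$ in $E_0$, and each flag arises from $\prod_{j\geq1}|\Gl(E_j)|$ choices of $(u_j)$. For a fixed choice, the solutions $(v_j)$ correspond bijectively to the matrices $X=X^{(0)}$ satisfying \eqref{flags}, by $v_j=(a_j^{-1}X-1)|_{F_j}$. Finally, the equation at the central vertex becomes $\prod_l[A_l,B_l]\prod_iX_i=1$. This proves the claim.

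The conditions defining $X^*_{\gamma,\alpha}$ give a quasi-affine scheme over the ring generated by the $a_{i,j}^{\pm1}$ and the $(\gamma^\beta-1)^{-1}$ with $\beta\leq\alpha$ and $\gamma^\beta\neq1$. We conclude by Theorems \ref{finite} and \ref{katz} and Lemma \ref{VH}, as in \S\ref{complex}.
\end{proof}

\end{document}
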